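\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{defns}[thm]{Definitions}

\def\ZZ{\mathbf{Z}}
\def\QQ{\mathbf{Q}}
\def\OO{\mathcal{O}}
\def\UU{\mathcal{U}}
\def\pp{\mathfrak{p}}
\def\SL{{\rm SL}}

\title[Arithmeticity without inverses]{Horospherical lattices, semigroups,\\ and arithmeticity without inverses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simply connected Chevalley group of rank at least two, and let $\OO$ be the ring of integers of a number field. A Zariski dense subgroup of $G(\OO)$ which contains a horospherical lattice $\Lambda$ is known to have finite index. We prove that the assumption of being a group is superfluous: a Zariski dense \emph{subsemigroup} of $G(\OO)$ which contains a single coset of $\Lambda$ is a subgroup of finite index.

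The proof gives bounded word lengths. In particular, if $g$ and $\Lambda$ generate a Zariski dense group, then the product of finitely many successive conjugates $g^{j}\Lambda g^{-j}$, each used once, is a subgroup of finite index. We deduce statements about actions on partially ordered sets and about linear recurrences with periodic solutions.
\end{abstract}

\maketitle

\section{Introduction and Statement of the Main Results}

Arithmetic groups of higher rank contain many Zariski dense subgroups of infinite index, and it is often hard to tell these from subgroups of finite index. One of the few general criteria is the presence of a large unipotent subgroup. It was developed by Tits \cite{Ti}, Raghunathan \cite{Ra} and Venkataramana \cite{V1,V2}, among others. Margulis conjectured that it extends to arbitrary discrete subgroups of higher rank Lie groups. This was proved in many cases by Oh \cite{Oh}, and in general by Benoist and Miquel \cite{BM}.

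Throughout the paper $K$ is a number field, $\OO$ is its ring of integers, and $G$ is a simply connected Chevalley group whose root system is irreducible of rank at least $2$. The basic examples of $G(\OO)$ are $\SL_n(\ZZ)$ with $n\ge3$, and ${\rm Sp}_{2n}(\ZZ)$ with $n\ge2$. Zariski density refers to the $K$-group $G$.

\begin{defn}
A \emph{horospherical lattice} is a subgroup of finite index in $U(K)\cap G(\OO)$, where $U$ is the unipotent radical of a proper parabolic $K$-subgroup of $G$.
\end{defn}

In this setting the criterion reads as follows.

\begin{thm}[\cite{Ra,V1,V2}; see also \cite{BM}]\label{T:classical}
A Zariski dense subgroup of $G(\OO)$ which contains a horospherical lattice has finite index.
\end{thm}

The problem we consider is whether this remains true for semigroups. The proofs of Theorem~\ref{T:classical} conjugate the lattice $\Lambda$ by a generic element $g$, and then form commutators between $\Lambda$ and $g\Lambda g^{-1}$. Neither operation is available in a semigroup. A positive word
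\[
\lambda_0\,g\,\lambda_1\,g\cdots g\,\lambda_L
=\lambda_0\,(g\lambda_1g^{-1})\cdots(g^{L}\lambda_Lg^{-L})\,g^{L},
\qquad \lambda_j\in\Lambda,
\]
visits each conjugate of $\Lambda$ once and never returns to it. It is not even clear that such a word can be trivial when $L\ge1$.

Conditions which force a subsemigroup of a semi-simple Lie group to be the whole group have been much studied, for example by Jurdjevic and Kupka \cite{JK} and by San Martin and Tonelli \cite{ST}. Their semigroups have interior points. We have not found the arithmetic problem stated in print, and we know of no earlier answer to it, even for $\SL_3(\ZZ)$. We settle it for all Chevalley groups of higher rank and all horospherical lattices.

\begin{mthm}[Arithmeticity for Semigroups]\label{T:A}
Let $\Sigma\subset G(\OO)$ be a Zariski dense subsemigroup which contains a coset of a horospherical lattice. Then $\Sigma$ is a subgroup of finite index in $G(\OO)$.
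\end{mthm}

The semigroup is not assumed to contain the identity, or the inverse of any of its elements. The proof also bounds the length of the positive words that are needed.

\begin{mthm}[Bounded Generation without Inverses]\label{T:B}
Let $\Lambda$ be a horospherical lattice, and let $S\subset G(\OO)$ be a set such that $S\cup\Lambda$ generates a Zariski dense subgroup $\Gamma$.
\begin{enumerate}
\item There is $L$ such that every element of $\Gamma$ is a product of at most $L$ elements of $S\cup\Lambda$.
\item If $S=\{g\}$, then for all large $L$ the set
\[
\Lambda\cdot(g\Lambda g^{-1})\cdot(g^{2}\Lambda g^{-2})\cdots(g^{L}\Lambda g^{-L})
\]
is a subgroup of finite index in $G(\OO)$.
\end{enumerate}
\end{mthm}

Witte \cite{Wi} proved that arithmetic groups of higher $\QQ$-rank have no left-invariant total order. They do have left-invariant partial orders, and Theorem~\ref{T:A} restricts these. Call a partially ordered set \emph{connected} if any two points are joined by a finite sequence in which consecutive points are comparable.

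\begin{cor}[Partial Orders]\label{C:orders}
Let $\Gamma$ be a subgroup of finite index in $G(\OO)$, acting transitively by order automorphisms on a connected partially ordered set with more than one point. Then no orbit of a horospherical lattice $\Lambda<\Gamma$ has an upper or a lower bound.
\end{cor}

Linear recurrences all of whose solutions are periodic arise in the study of frieze patterns \cite{MOST}. In order two they must have a small coefficient: if $|a_i|\ge3$ for all $i$, then $x_{i+2}=a_ix_{i+1}-x_i$ has no non-zero periodic solution. In higher order one may prescribe the coefficients modulo any integer.

\begin{cor}[Periodic Recurrences]\label{C:rec}
Let $n\ge3$, $m\ge1$ and $a_1,\dots,a_{n-1}\in\ZZ$. There are integers $a_{i,j}\equiv a_j \pmod m$, periodic in $i\in\ZZ$, such that every solution of
\[
x_{i+n}=a_{i,n-1}\,x_{i+n-1}+\dots+a_{i,1}\,x_{i+1}+(-1)^{n-1}x_i
\]
is periodic.
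\end{cor}

\subsection{Remarks on the hypotheses}
Theorem~\ref{T:A} fails in rank one. The matrices $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ generate a free group. Together with the inverse of the first, they therefore generate a semigroup which is not a group.

A whole coset is needed. The matrices in $\SL_n(\ZZ)$ with non-negative entries form a Zariski dense semigroup which contains an orthant of the unitriangular group.

Unlike Theorem~\ref{T:classical}, the conclusion concerns inverses, and for these integrality matters. Let $B\subset\mathbf P^{n-1}(\QQ_p)$ be the set of points congruent to $[1:0:\dots:0]$ modulo $p$. The semigroup $\{g\in\SL_n(\QQ): gB\subset B\}$ contains a congruence subgroup of $\SL_n(\ZZ)$. It is not a group, since it contains a diagonal matrix which strictly contracts $B$.

We do not treat non-split groups, nor discrete subsemigroups of real Lie groups. The semigroup analogue of the full theorem of Benoist and Miquel is therefore not proved here.

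\subsection{Remarks on the proof}
The main step is to produce elements of $\Sigma$ which lie in a given parabolic subgroup. Once this is done, a positive word can be made to revisit the same two opposite unipotent radicals indefinitely. We then conclude by bounded generation, due to Carter and Keller \cite{CK} for $\SL_n$ and to Tavgen' \cite{Ta} in general.

Reaching the parabolic subgroup comes down to one linear equation in two unknowns over $\OO$. We make its coefficients coprime by running a qualitative form of Ekedahl's sieve \cite{Ek} on a polynomial family inside $\Sigma$. A preliminary step enlarges the unipotent radical by intersecting the parabolic with a conjugate radical. This idea comes from the group case (cf.\ \cite{BM,Oh}), and turns out to need no inverses.

\subsection*{Organization of the paper}
Section~\ref{S:bg} fixes notation and derives the form of bounded generation that we use. Section~\ref{S:sieve} contains the sieve. In Section~\ref{S:return} we show that $\Sigma$ meets a parabolic subgroup. The main results are deduced in Section~\ref{S:proofs}.

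\section{Unipotent Subgroups and Bounded Generation}\label{S:bg}

\subsection{The congruence topology}
Fix a closed embedding of the group scheme $G$ into some $\SL_d$ over $\OO$. For a $K$-subgroup $H<G$ and an integer $m\ge1$ put
\[
H(m)=\{h\in H(K)\cap G(\OO)\ :\ h\equiv1 \bmod m\}.
\]
Note that $\gamma H(m)\gamma^{-1}=(\gamma H\gamma^{-1})(m)$ for $\gamma\in G(\OO)$. If $H$ is unipotent, then every subgroup of finite index in $H(1)$ contains some $H(m)$.

Give $K$ the topology in which the ideals $m\OO$ form a basis of neighborhoods of $0$. Polynomials over $K$ are continuous. Hence so are $K$-morphisms between affine varieties, on $K$-points. The groups $H(m)$ form a basis of neighborhoods of $1$ in $H(K)$. Limits and continuity below refer to this topology.

\subsection{Opposite radicals}
We use the following theorem.

\begin{thm}[Tavgen' \cite{Ta}]\label{T:Tavgen}
One has $G(\OO)=C_1C_2\cdots C_l$ for a finite sequence of groups $C_i$, each of which is the group of $\OO$-points of a standard root subgroup.
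\end{thm}

The consequence that we need is presumably known. We include its derivation.

\begin{prop}\label{P:bg}
Let $U^{+}$ and $U^{-}$ be the unipotent radicals of opposite proper parabolic $K$-subgroups, and let $m\ge1$. Then for some $c$ the set $\bigl(U^{+}(m)U^{-}(m)\bigr)^{c}$ is a subgroup of finite index in $G(\OO)$.
\end{prop}

Say that a finite family $\UU$ of unipotent $K$-subgroups \emph{controls} a unipotent $K$-subgroup $W$ if for every $m$ there are $m'$ and $c$ with
\[
W(m')\subset\Bigl(\,\bigcup_{U\in\UU}U(m)\Bigr)^{c}.
\]
Control is transitive and passes to subgroups of $W$. It is preserved when $\UU$ and $W$ are conjugated by the same element of $G(K)$.

\begin{lem}\label{L:control}
If the members of $\UU$ generate a unipotent algebraic group $W$, then $\UU$ controls $W$.
\end{lem}

\begin{proof}
The groups $U(m)$, $U\in\UU$, generate a finitely generated nilpotent group. It is Zariski dense in the restriction of scalars of $W$ to $\QQ$. So it has finite index in $W(1)$, and contains some $W(m')$.

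It remains to note that a nilpotent group with a finite generating set is a finite product, with repetitions, of the cyclic groups generated by those generators. This follows by induction on the class. The last non-trivial term of the lower central series is abelian and is generated by finitely many iterated commutators of the generators. The $k$-th power of such a commutator is obtained by raising its first entry to the power $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:bg}]
Choose a maximal split torus in the intersection of the two parabolic subgroups, and let $U_\gamma$ denote its root groups. If $\gamma_1\ne-\gamma_2$, then $U_{\gamma_1}$ and $U_{\gamma_2}$ generate a unipotent group. This group contains $U_{\gamma_1+\gamma_2}$ whenever $\gamma_1+\gamma_2$ is a root.

First, $\{U^{+},U^{-}\}$ controls every $U_\gamma$. We may assume that $\gamma$ is a root of the common Levi subgroup. The groups $U^{\pm}$ generate $G$, so $U_\gamma$ does not centralize both of them. Hence there is a root $\beta$ of $U^{+}$ such that $\beta+\gamma$ is a root. Apply Lemma~\ref{L:control} to $U_{\beta+\gamma}<U^{+}$ and $U_{-\beta}<U^{-}$.

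Second, the family of all root groups controls $hU_\gamma h^{-1}$ for all $\gamma$ and all $h\in G(K)$. The set of $h$ with this property is closed under products, and $G(K)$ is generated by its root groups. So we may assume $h\in U_\delta(K)$. If $\gamma\ne-\delta$, apply Lemma~\ref{L:control} to $U_\gamma$ and $U_\delta$. If $\gamma=-\delta$, write $\gamma$ as a sum of two roots $\gamma_1+\gamma_2$, which is possible since the rank is at least $2$. The groups $hU_{\gamma_i}h^{-1}$ are controlled by the previous case, and they control $hU_\gamma h^{-1}$.

Put $\Omega=U^{+}(m)\cup U^{-}(m)$. We have shown that every $G(\OO)$-conjugate of a group $C_i$ from Theorem~\ref{T:Tavgen} has a subgroup of finite index inside a power of $\Omega$. Writing $fC_{j+1}=(fC_{j+1}f^{-1})f$, we see by induction on $j$ that $C_1\cdots C_j\subset\Omega^{c}F$ for some $c$ and some finite set $F\subset G(\OO)$. Thus $G(\OO)=\Omega^{c}F$. The group $\Delta$ generated by $\Omega$ therefore has finite index. Moreover $\Delta=\Omega^{c}(F\cap\Delta)$ is a power of $\Omega$.
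\end{proof}

\section{Sieving in a Semigroup}\label{S:sieve}

In this section and the next, $\Sigma\subset G(\OO)$ is a Zariski dense semigroup which contains a coset $\Lambda s_0$ of a horospherical lattice. This covers left cosets as well, since $s_0\Lambda=(s_0\Lambda s_0^{-1})s_0$. We write $\langle\Sigma\rangle$ for the group generated by $\Sigma$.

\begin{defns}
A subset of $\Sigma$ is \emph{short} if it lies in a finite product of sets, each of which is $\Lambda s_0$ or a single element of $\Sigma$. A unipotent $K$-subgroup $U$ is \emph{available at} $s\in\Sigma$ if $U(m)s$ is short for some $m$.
\end{defns}

Products of short sets are short. So if $U(m)s$ is short, then $U(m)x$ is short for every $x\in s\Sigma$. In particular, we may insert an element of $U(m)$ in front of any factor from $s\Sigma$ without leaving $\Sigma$.

\begin{lem}\label{L:classes}
For $\gamma\in\langle\Sigma\rangle$ and $m\ge1$, the set of $t\in\Sigma$ with $t\equiv\gamma \bmod m$ is Zariski dense.
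\end{lem}

\begin{proof}
The image of $\Sigma$ in the finite group $G(\OO/m\OO)$ is a subgroup. So some $t_0\in\Sigma$ is congruent to $\gamma$. If $N$ is the order of this finite group, our set contains $t^{N}t_0$ for every $t\in\Sigma$. The $N$-th power map of $G$ is dominant.
\end{proof}

The next lemma is the qualitative part of the sieve of \cite{Ek}.

\begin{lem}\label{L:Ekedahl}
Let $f_1,f_2\in\OO[a_1,\dots,a_r]$ have a common zero set $Z\subset\mathbf A^{r}_K$ of codimension at least $2$, and let $m\ge1$. Suppose that for each prime $\pp\nmid m$ the function $f_1$ does not vanish identically on $(\OO/\pp)^{r}$. Then there is $a\in m\OO^{r}$ such that every prime dividing both $f_1(a)$ and $f_2(a)$ divides $m$.
\end{lem}

\begin{proof}
Choose $b\in m\OO^{r}$ with $f_1(b)\ne0$. Let $\mathcal P$ be the finite set of primes which divide $f_1(b)$ but not $m$. The points $b'\in m\OO^{r}$ with $f_1(b')\notin\pp$ for all $\pp\in\mathcal P$ include a congruence class, so they are Zariski dense. The union of the lines joining $b$ to $Z$ has dimension less than $r$. We may therefore choose such a $b'\neq b$ for which the line $a(u)=b+u(b'-b)$ misses $Z$.

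The ideal of $\OO[u]$ generated by $f_1(a(u))$ and $f_2(a(u))$ then contains a non-zero constant $D$. Choose $u\in\OO$ congruent to $1$ modulo the primes in $\mathcal P$, and to $0$ modulo the other primes dividing $D$. Then $a=a(u)$ is as required.
\end{proof}

\begin{prop}[Coprime Values]\label{P:sieve}
Suppose that a non-trivial unipotent group is available at $s$. Let $F_1,F_2\in K[G]$ have a common zero set $Y$ of codimension at least $2$. Let $x_0\in\langle\Sigma\rangle$ satisfy $F_1(x_0)=1$ and $F_2(x_0)=0$.

Then there are elements $x\in s\Sigma$, arbitrarily close to $x_0$, such that $F_1(x)$ and $F_2(x)$ lie in $\OO$ and generate the unit ideal.
\end{prop}

\begin{proof}
Choose a non-zero $X$ in the Lie algebra of the available group. After scaling $X$, the map $a\mapsto\exp(aX)$ is polynomial over $\OO$ and $\exp(\OO X)s\subset\Sigma$. Consider the maps
\[
p(a_1,\dots,a_r)=t_0\exp(a_1X)\,t_1\cdots\exp(a_rX)\,t_r,\qquad r\ge1,\quad t_i\in s\Sigma .
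\]
They are polynomial over $\OO$, and $p(\OO^{r})\subset s\Sigma$.

We claim that one of them is dominant. Choose $p$ so that the Zariski closure $Z$ of its image has maximal dimension. For $t\in\Sigma$, the closure of $ZtZ$ arises from a map of the same kind. It is irreducible, so by maximality it equals $Ztz$ for every $z\in Z$. Hence the closed subgroup $\{h: Zh=Z\}$ contains $tzz'^{-1}t^{-1}$ for all $z,z'\in Z$ and $t\in\Sigma$. By density the same holds for all $t\in G$. One of the elements $zz'^{-1}$ is $t_0\exp(X)t_0^{-1}$, whose conjugates generate $G$. Thus $Z=G$.

The polynomials $F_1(p(a)t)$, for $t\in G(K)$, have degree at most some constant $D$. Choose an integer $q\ge1$ such that $qF_1,qF_2\in\OO[G]$, and such that for every prime $\pp\nmid q$:
\begin{itemize}
\item the reduction of $p$ modulo $\pp$ is dominant;
\item the reduction of $qF_1$ modulo $\pp$ is non-zero;
\item $|\OO/\pp|>D$.
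\end{itemize}
The fibers of $G$ are geometrically integral. So for \emph{every} $t\in G(\OO)$ and every $\pp\nmid q$, the polynomial $qF_1(p(a)t)$ is non-zero modulo $\pp$. By the degree bound it takes a non-zero value on $(\OO/\pp)^{r}$.

The variety $\{(a,t): p(a)t\in Y\}$ is isomorphic to $\mathbf A^{r}\times Y$. So for $t$ in a dense open subset of $G$, the set $\{a: p(a)t\in Y\}$ has codimension at least $2$. Given $m\ge1$, put $M=(mq)^{2}$. By Lemma~\ref{L:classes} this open subset contains some $t\in\Sigma$ with $p(0)t\equiv x_0\bmod M$.

Apply Lemma~\ref{L:Ekedahl} to $f_i(a)=qF_i(p(a)t)$ with modulus $M$, and put $x=p(a)t\in s\Sigma$. Then $x\equiv x_0\bmod M$, so that
\[
F_1(x)\in1+mq\OO,\qquad F_2(x)\in mq\OO .
\]
A prime dividing $M$ does not divide $F_1(x)$. No other prime divides both values, by the choice of $a$.
\end{proof}

\section{Returning to a Parabolic Subgroup}\label{S:return}

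\subsection{A maximal available radical}
Among the parabolic $K$-subgroups whose unipotent radical is available at some element, choose $P$ with radical $U$ of maximal dimension. By hypothesis $U\ne1$. Fix $s\in\Sigma$ and $m_0$ such that $U(m_0)s$ is short.

Fix also a Borel $K$-subgroup $B<P$. Let $\iota$ be the opposition involution on the simple roots. For a simple root $\alpha$, let $P_\alpha\supset B$ be the maximal parabolic subgroup whose unipotent radical $R_\alpha$ contains the root $\alpha$. Put
\[
J=\{\alpha\ :\ P\subset P_\alpha\}.
\]
Then $J$ is the non-empty set of simple roots which occur in $U$, and $R_\alpha\subset U$ for $\alpha\in J$.

\begin{lem}\label{L:max}
The following hold.
\begin{enumerate}
\item For every $y\in s\Sigma$ one has $P\cap yUy^{-1}\subset U$.
\item The set $J$ is stable under $\iota$.
\item If $P$ is a maximal parabolic subgroup and $y\in s\Sigma$, then $yPy^{-1}$ is equal or opposite to $P$.
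\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $W=P\cap yUy^{-1}$. The group $(P\cap yPy^{-1})U$ is a parabolic $K$-subgroup with unipotent radical $UW$ (see \cite[\S4]{BT}). The set
\[
U(m_0)\,y\cdot U(m_0)\,s\ \supset\ U(m_0)\,W(m_0)\,ys
\]
is short. Since $W(m_0)$ normalizes $U(m_0)$, their product is a group. By Lemma~\ref{L:control} it contains $(UW)(m)$ for some $m$. So $UW$ is available, and $UW=U$ by maximality.

(2) By Zariski density choose $y\in s\Sigma$ with $yBy^{-1}$ opposite to $B$. Take roots with respect to the torus $B\cap yBy^{-1}$. If $\gamma$ is simple and $\iota\gamma\in J$, then $U_{-\gamma}\subset yUy^{-1}$. By (1) this root group is not contained in $P$. Hence $\gamma\in J$.

(3) The groups $P$ and $yPy^{-1}$ contain a common maximal torus. They are defined by cocharacters $\xi$ and $\xi'$ of this torus which are conjugate under the Weyl group. By (1), no root $\gamma$ has $\langle\gamma,\xi\rangle=0$ and $\langle\gamma,\xi'\rangle>0$. So $\xi'$ vanishes on all the roots on which $\xi$ vanishes. These roots span a hyperplane, because $P$ is maximal. Thus $\xi'=\pm\xi$.
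\end{proof}

\subsection{Fundamental representations}
Let $\delta$ be a simple root, and let $V$ be the irreducible representation whose highest weight is the corresponding fundamental weight $\omega$. Let $e\in V$ and $\eta\in V^{*}$ be highest weight vectors for $B$, defined over $K$. The stabilizers of their lines are $P_\delta$ and $P_{\iota\delta}$.

\begin{lem}\label{L:fund}
The following hold.
\begin{enumerate}
\item If $\ell_1,\ell_2\in V^{*}$ are linearly independent, then the functions $x\mapsto\ell_i(xe)$ on $G$ have a common zero set of codimension at least $2$.
\item Let $z_0\in G(K)$ satisfy $\eta(z_0e)\ne0$. There is a $K$-morphism
\[
\nu:\{z\in G:\eta(ze)=\eta(z_0e)\}\longrightarrow R_{\iota\delta}
\]
with $\nu(z)ze=z_0e$ and $\nu(z_0)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The forms $\ell_i$ are sections of the ample generator of ${\rm Pic}(G/P_\delta)\cong\ZZ$. Their divisors are therefore prime. They are distinct because the sections are not proportional.

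(2) The set $\{\eta\ne0\}$ is the open Bruhat cell of $G/P_\delta$. The orbit map of the line $Kz_0e$ is an isomorphism from $R_{\iota\delta}$ onto this cell. So there is a unique $\nu(z)\in R_{\iota\delta}$ carrying the line of $ze$ to the line of $z_0e$, and it depends algebraically on $z$. Since $R_{\iota\delta}$ fixes $\eta$, it carries $ze$ to $z_0e$.
\end{proof}

\subsection{The return}

\begin{prop}\label{P:return}
There is $\alpha\in J$ such that $w\Sigma$ meets $P_\alpha$ for every $w\in s\Sigma$.
\end{prop}

\begin{proof}
We distinguish two cases.

\medskip
{\bf Case 1:} \emph{Some $\alpha\in J$ has a neighbor $\alpha'$ in the Dynkin diagram which is at least as long as $\alpha$.}
\medskip

Take $V,\omega,e,\eta$ as above, with $\delta=\alpha$. Let $\beta$ be the root whose coroot is $\alpha^{\vee}+\alpha'^{\vee}$. Both $\alpha$ and $\beta$ are roots of $U$, and
\[
\langle\omega,\alpha^{\vee}\rangle=\langle\omega,\beta^{\vee}\rangle=\langle\alpha,\beta^{\vee}\rangle=1 .
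\]
Let $(\gamma,\gamma')$ be one of the pairs $(\alpha,\alpha)$, $(\alpha,\beta)$, $(\beta,\beta)$. Then $|\omega-\gamma|=|\omega|$ and $\langle\omega-\gamma,\gamma'^{\vee}\rangle\le0$. Hence $|\omega-\gamma-\gamma'|>|\omega|$, and so
\begin{equation}\label{e:weights}
\omega-2\alpha,\quad\omega-\alpha-\beta,\quad\omega-2\beta\qquad\text{are not weights of }V.
\end{equation}

Choose $g\in s\Sigma$ with $g^{-1}Bg$ opposite to $B$. Take weights, and root vectors $X_\alpha,X_\beta$ over $K$, with respect to the split torus $B\cap g^{-1}Bg$. The form $\eta\circ g$ is fixed by the unipotent radical of $g^{-1}Bg$. It therefore vanishes on every weight space except $Ke$. Put
\[
F(x)=\eta(gxe),\qquad F_\alpha(x)=\eta(gX_\alpha xe),\qquad F_\beta(x)=\eta(gX_\beta xe).
\]
The forms $\eta gX_\alpha$ and $\eta gX_\beta$ are non-zero, and are supported on the weight spaces of $\omega-\alpha$ and $\omega-\beta$ respectively. So they are linearly independent. By \eqref{e:weights},
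\begin{equation}\label{e:linear}
F\bigl(\exp(aX_\alpha)\exp(bX_\beta)\,x\bigr)=F(x)+aF_\alpha(x)+bF_\beta(x).
\end{equation}

By Zariski density choose $h\in w\Sigma$ such that $F$ and $F_\alpha$ are non-zero at $x_0=(hg)^{-1}$. Let $F_1,F_2$ be a basis of $KF_\alpha+KF_\beta$ with $F_1(x_0)=1$ and $F_2(x_0)=0$. By Lemma~\ref{L:fund}(1) and Proposition~\ref{P:sieve}, there are elements $x\in s\Sigma$ tending to $x_0$ with $F_1(x)\OO+F_2(x)\OO=\OO$.

For such an $x$ put $\epsilon=F(x_0)-F(x)$. We can write
\[
\epsilon=a_1F_1(x)+a_2F_2(x)=aF_\alpha(x)+bF_\beta(x),\qquad a_1,a_2\in\epsilon\OO,
\]
where $(a,b)$ is the image of $(a_1,a_2)$ under a fixed $K$-linear map. Put $\lambda_1=\exp(aX_\alpha)\exp(bX_\beta)$. By \eqref{e:linear} we have $F(\lambda_1x)=F(x_0)$, that is,
\[
\eta(g\lambda_1xe)=\eta(h^{-1}e)\ne0 .
\]
Apply Lemma~\ref{L:fund}(2) with $z_0=h^{-1}$, and put $\lambda_2=\nu(g\lambda_1x)$. Then
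\[
y=h\,\lambda_2\,g\,\lambda_1\,x\qquad\text{satisfies}\qquad ye=e .
\]

Both $\lambda_1$ and $\lambda_2$ lie in $U(K)$, the latter because $\iota\alpha\in J$. As $x\to x_0$ we have $\epsilon\to0$. Hence $a,b\to0$, so $\lambda_1\to1$, and then $\lambda_2\to1$. For $x$ close enough to $x_0$, both $\lambda_i$ therefore lie in $U(m_0)$. Since $g,x\in s\Sigma$, we get $y\in h\Sigma\subset w\Sigma$. Finally $y\in P_\alpha$, because $y$ fixes $e$.

\medskip
{\bf Case 2:} \emph{Every $\alpha\in J$ is longer than all of its neighbors.}
\medskip

The only such simple root is the long simple root in type $C_n$, $n\ge2$, or in type $G_2$. So $J=\{\alpha\}$, $P=P_\alpha$, and $\iota$ is trivial. Let $\delta\ne\alpha$ be another simple root, and take $V,e,\eta$ for $\delta$.

Choose $g\in w\Sigma$ with $g^{-1}Bg$ opposite to $B$, and take weights with respect to $B\cap g^{-1}Bg$. Then $L=P\cap g^{-1}Pg$ is a Levi subgroup of $P$. Let $V^{+}$ be the space of $U$-fixed vectors, and put $V^{-}=g^{-1}V^{+}$. The space $V^{-}$ is $L$-stable. With $x_0=g^{-1}$, it contains the lowest weight vector $x_0e$. Scale $\eta$ so that $\eta(x_0e)=1$.

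The copy of $\SL_2$ attached to $\delta$ lies in $L$, and under it $\eta$ generates a two-dimensional module. So we can choose a parametrization $\phi:\SL_2\to L$ over $K$ such that
\[
\eta\circ\phi\begin{pmatrix}a&b\\c&d\end{pmatrix}=a\eta+b\eta',
\]
where $\eta'\ne0$ is a weight vector of $V^{*}$ whose weight differs from that of $\eta$. Put $F_1(x)=\eta(xe)$ and $F_2(x)=\eta'(xe)$. Then $F_1(x_0)=1$ and $F_2(x_0)=0$. As before, there are elements $x\in s\Sigma$ tending to $x_0$ with $F_1(x)\OO+F_2(x)\OO=\OO$.

Suppose that $(F_1(x),F_2(x))\equiv(1,0)\bmod m$. Then $F_1(x)$ is coprime to $mF_2(x)$. So $dF_1(x)-bF_2(x)=1$ for some $b\in m\OO$ and $d\in\OO$, and necessarily $d\equiv1\bmod m$. The element
\[
l=\phi\begin{pmatrix}d&-b\\-F_2(x)&F_1(x)\end{pmatrix}\in L(K)
\]
satisfies $\eta(lxe)=1$. As $x\to x_0$ we may take $m$ arbitrarily divisible, so that $l\to1$.

Apply Lemma~\ref{L:fund}(2) with $z_0=x_0$. Since $R_\delta\subset P$, we can write $\nu(lx)=l'u$ with $l'\in L(K)$ and $u\in U(K)$. Put $\lambda=l^{-1}ul\in U(K)$. Then
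\[
\lambda xe=l^{-1}l'^{-1}x_0e\in V^{-}.
\]
By continuity $\lambda\to1$. So $\lambda\in U(m_0)$ for $x$ close enough to $x_0$, and then $y=g\lambda x$ lies in $w\Sigma$.

The non-zero vector $ye$ lies in $gV^{-}=V^{+}$. It is thus fixed both by $U$ and by $yUy^{-1}$. The unipotent radicals of opposite parabolic subgroups generate $G$, and so have no common non-zero fixed vector in $V$. Hence $yPy^{-1}$ is not opposite to $P$. Lemma~\ref{L:max}(3) gives $yPy^{-1}=P$, that is, $y\in P_\alpha$.
\end{proof}

\section{Proofs of the Main Results}\label{S:proofs}

\subsection{Proof of Theorem~\ref{T:A}}
We prove the following more precise statement.

\begin{prop}\label{P:short}
Some normal subgroup $\Gamma_0$ of finite index in $G(\OO)$ is a short subset of $\Sigma$.
\end{prop}

\begin{proof}
Keep the notation of Section~\ref{S:return}, and let $\alpha$ be as in Proposition~\ref{P:return}. Choose $a\in s\Sigma$ with $aBa^{-1}$ opposite to $B$. Then $aP_{\iota\alpha}a^{-1}$ is opposite to $P_\alpha$. Let $L$ be their intersection, and put
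\[
A^{+}=R_\alpha(m_0),\qquad A^{-}=(aR_{\iota\alpha}a^{-1})(m_0).
\]
The group $L(K)\cap G(\OO)$ normalizes $A^{+}$ and $A^{-}$.

Proposition~\ref{P:return}, with $w=as$, gives an element $\sigma\in as\Sigma\cap P_\alpha$. Write $\sigma=l\rho$ with $l\in L(K)$ and $\rho\in R_\alpha(K)$. The positive powers of $\sigma$ also lie in $as\Sigma\cap P_\alpha$, and come arbitrarily close to $1$. So after replacing $\sigma$ by a power we may assume that $\rho\in A^{+}$. Then $l\in G(\OO)$.

Write $\sigma=ast$ with $t\in\Sigma$. Both $R_\alpha$ and $R_{\iota\alpha}$ lie in $U$, by Lemma~\ref{L:max}(2). Hence the set
\[
A^{+}A^{-}\sigma\ \subset\ U(m_0)\,a\cdot U(m_0)\,st
\]
is short. Now take its $c$-th power. Every factor $\rho$ except the last is absorbed by the next copy of $A^{+}$, and $l$ normalizes $A^{\pm}$. Therefore
\[
(A^{+}A^{-}\sigma)^{c}=(A^{+}A^{-})^{c}\,l^{c}\rho .
\]
By Proposition~\ref{P:bg}, for a suitable $c$ this short set contains a coset $\Gamma_0\gamma$ of a normal subgroup $\Gamma_0$ of finite index in $G(\OO)$. Some power of this coset is $\Gamma_0$ itself.
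\end{proof}

It follows that $\Sigma$ is the preimage of a subsemigroup of the finite group $G(\OO)/\Gamma_0$. Such a subsemigroup is a subgroup. This proves Theorem~\ref{T:A}. \qed

\subsection{Proof of Theorem~\ref{T:B}}
Let $\Sigma$ be the semigroup generated by $S\cup\Lambda$, and take $s_0=1$. The Zariski closure of a subsemigroup of $G$ is a subgroup, so $\Sigma$ is Zariski dense. By Theorem~\ref{T:A}, $\Sigma=\Gamma$. By Proposition~\ref{P:short}, $\Gamma$ is a finite union of short sets $\Gamma_0\gamma$. The elements of a short set are words of bounded length in $S\cup\Lambda$. This proves (1).

For (2), put $\Lambda_j=g^{j}\Lambda g^{-j}$, and let $\Delta$ be the group generated by the $\Lambda_j$, $j\ge0$. Since $\Gamma_0$ is short, moving all the letters $g$ to the right gives
\[
\Gamma_0\,g^{-k}\subset\Lambda_0\Lambda_1\cdots\Lambda_k
\]
for some $k$. Thus $\Delta$ contains $g^{-k}$ and $\Gamma_0$, and has finite index. The images of the groups $\Lambda_j$ in the finite group $\Delta/\Gamma_0$ generate it, and they repeat periodically in $j$. So for large $L$ the product $\Lambda_{k+1}\cdots\Lambda_L$ maps onto $\Delta/\Gamma_0$. Then $\Lambda_0\cdots\Lambda_L=\Delta$. \qed

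\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{C:orders}]
After reversing the order if necessary, suppose that $x$ is a lower bound for a $\Lambda$-orbit. By transitivity this orbit has the form $\Lambda gx$ with $g\in\Gamma$. The semigroup
\[
\Sigma=\{\gamma\in\Gamma: x\le\gamma x\}
\]
contains the coset $\Lambda g$ and the stabilizer of $x$. By connectedness it generates $\Gamma$ as a group. So it is Zariski dense, and Theorem~\ref{T:A} gives $\Sigma=\Gamma$. For every $\gamma$ we then have $x\le\gamma x$ and $x\le\gamma^{-1}x$, whence $\gamma x=x$. The ordered set is therefore a single point, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:rec}]
Let $e_1,\dots,e_n$ be the standard basis. Let $g\in\SL_n(\ZZ)$ be the companion matrix with ones on the superdiagonal and last row $((-1)^{n-1},a_1,\dots,a_{n-1})$. Put
\[
\Lambda=\{1+e_n\theta\ :\ \theta\text{ a row vector in }m\ZZ^{n},\ \theta e_n=0\}.
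\]
This is a horospherical lattice. The coset $\Lambda g$ consists of the companion matrices whose coefficients are congruent to $a_1,\dots,a_{n-1}$ modulo $m$.

Let $\Sigma$ be the semigroup generated by $\Lambda g$. Its Zariski closure is a group containing $g$ and $\Lambda$. So it contains all transvections in each of the directions $e_n,ge_n,\dots,g^{n-1}e_n$. These vectors form a basis, so the closure is $\SL_n$. By Theorem~\ref{T:A}, some non-empty product of matrices from $\Lambda g$ is the identity. Repeating the corresponding coefficients periodically gives a recurrence with trivial monodromy, and all of its solutions are periodic.
\end{proof}

\end{document}
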